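\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Multilinear pseudo-differential operators]
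{Necessary and sufficient conditions for the boundedness of multilinear pseudo-differential operators on Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all parameters, endpoints included, for which the multilinear pseudo-differential operators with symbols in $S^m_{\rho,\delta}$, $0\le\delta\le\rho<1$, map a product of Besov spaces into a Besov space. For the class $S_{0,0}$, any of the spaces may also be a Triebel--Lizorkin space.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and write $\bx=(\xi_1,\dots,\xi_N)\in(\R^n)^N$. The $N$-linear pseudo-differential operator with symbol $\sigma$ acts on $f_1,\dots,f_N\in\Sh(\R^n)$ by
\[
T_\sigma(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{Nn}}\int e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\bx)\prod_{j=1}^N\widehat f_j(\xi_j)\,d\bx .
\]
For $m\in\R$ and $0\le\delta\le\rho<1$, the H\"ormander class $S^m_{\rho,\delta}=S^m_{\rho,\delta}(\R^n,N)$ is defined by the estimates
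\[
|\partial_x^\alpha\partial_{\bx}^\beta\sigma(x,\bx)|\le C_{\alpha,\beta}(1+|\bx|)^{m+\delta|\alpha|-\rho|\beta|}.
\]
We call $T_\sigma$ bounded from $X_1\times\dots\times X_N$ to $Y$ if $\|T_\sigma(f_1,\dots,f_N)\|_Y\le C\prod_j\|f_j\|_{X_j}$ for Schwartz functions. The notation
\begin{equation}\label{bdd}
\Op(S^m_{\rho,\delta})\subset B(X_1\times\dots\times X_N\to Y)
\end{equation}
means that this is so for every symbol of the class.

The linear theory goes back to Calder\'on--Vaillancourt \cite{CV}. For Besov spaces $B^s_{p,q}$ and Triebel--Lizorkin spaces $F^s_{p,q}$, see Sugimoto \cite{Su} and Park \cite{P1,P2}. B\'enyi--Torres \cite{BT} observed that order zero is not enough in the bilinear case. The critical order on local Hardy spaces was found by Miyachi--Tomita and Kato--Miyachi--Tomita.

\begin{thmA}[\cite{MT1,KMT}]
Let $0<p,p_j\le\infty$ and $1/p\le\sum_j1/p_j$. Then $\Op(S^m_{0,0})\subset B(h^{p_1}\times\dots\times h^{p_N}\to h^p)$ if and only if
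\[
m\le m_0:=\min\{n/p,n/2\}-\sum_{j=1}^N\max\{n/p_j,n/2\}.
\]
\end{thmA}

For $N=2$ and $\rho>0$, see \cite{MT2} for Lebesgue spaces and \cite{NT} for Leibniz-type rules in Besov spaces. Bilinear operators of $S_{0,0}$-type were studied on Besov spaces in \cite{HST,S1} and on Sobolev spaces in \cite{S2}. The result closest to ours is due to Shida.

\begin{thmB}[\cite{S3}]
Let $X_j=B^{s_j}_{p_j,q_j}$, $Y=B^s_{p,q}$, $\rho=\delta=0$ and $m=m_0+\sum_js_j-s$. Then \eqref{bdd} holds if $1/p\le\sum_j1/p_j$, $1/q\le\sum_j1/q_j$ and
\begin{equation}\label{range}
s_j<\max\{n/p_j,n/2\}\quad(1\le j\le N),\qquad s>-\max\{n-n/p,n/2\}.
\end{equation}
It fails if one of the inequalities \eqref{range} is strictly reversed.
\end{thmB}

Theorem B does not decide the cases of equality in \eqref{range}, the necessity of the assumption on $q$, or the correct order outside the range \eqref{range}. We answer these questions by characterizing \eqref{bdd}, and we do so for every $\rho<1$.

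Let $0<p,q,p_j,q_j\le\infty$ and $s,s_j\in\R$ be arbitrary. Throughout the paper we are in one of the following two situations:
\begin{itemize}
\item $\rho=0$, each $X_j$ is $B^{s_j}_{p_j,q_j}$ or $F^{s_j}_{p_j,q_j}$, and $Y$ is $B^s_{p,q}$ or $F^s_{p,q}$;
\item $0<\rho<1$, $X_j=B^{s_j}_{p_j,q_j}$ and $Y=B^s_{p,q}$.
\end{itemize}
We give $Y$ the index $0$ and put $I=\{0,1,\dots,N\}$. Set
\[
u_j=\frac1{p_j},\quad \bar v_j=\frac1{q_j}\quad(j\ge1),\qquad u_0=1-\frac1p,\quad\bar v_0=1-\frac1q,\quad s_0=-s,
\]
and $\theta_j=n\max\{u_j,1/2\}$ for $j\in I$. Note that $u_0$ and $\bar v_0$ may be negative. If the $j$-th space is a Besov space, put $v_j=d_j=\bar v_j$. If it is a Triebel--Lizorkin space, put
\[
d_j=u_j,\qquad v_j=\begin{cases}u_j&\text{if }u_j>1/2,\\ \min\{\bar v_j,1/2\}&\text{if }u_j\le1/2.\end{cases}
\]
For $H\subset I$ we write $u(H)=\sum_{j\in H}u_j$, and similarly $v(H)$, $d(H)$, $\theta(H)$, $s(H)$. Define
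\[
\kappa(H)=(1-\rho)(\theta(H)-n)+\rho n(u(H)-1)_+-s(H),\qquad m_*=-\max_{|H|\ge2}\kappa(H).
\]
We call $H$ \emph{extremal} if $|H|\ge2$ and $\kappa(H)=-m_*$. Finally let
\[
Z(H)=\begin{cases}\{j\notin H:s_j=\theta_j\}&\text{if }\rho=0,\\
\{j\notin H:s_j=\theta_j=nu_j\}&\text{if }\rho>0,\ u(H)\ge1,\\
\emptyset&\text{if }\rho>0,\ u(H)<1,\end{cases}
\]
and for $j\notin H$ let $w_j=\min\{u_j,d_j\}$ if $j\in Z(H)$ and $w_j=u_j$ otherwise. In the proofs, $H$ collects the functions with the highest frequency, and $Z(H)$ those whose frequency can vary at no cost.

\begin{thm}\label{suff}
Let $1/p\le1/p_1+\dots+1/p_N$. Assume either that $m<m_*$, or that $m=m_*$ and every extremal set $H$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] $v(H)\ge1$.
\item[(b)] $v_j\ge1$ for all $j\in Z(H)$.
\item[(c)] $\min\{u(H),d(H)\}+\sum_{j\in I\setminus H}w_j\ge1$.
\item[(d)] If $\rho>0$, $0\notin H$ and $s\ge0$, then $v(H)\ge1+s/n$. If equality holds here, then $q\ge n/(n+s)$ when $s>0$, and $q\ge2$ when $s=0$.
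\end{enumerate}
Then \eqref{bdd} holds for all $0\le\delta\le\rho$.
\end{thm}

These assumptions are necessary, even for Fourier multipliers.

\begin{thm}\label{nec}
If $T_\sigma$ is bounded from $X_1\times\dots\times X_N$ to $Y$ for every $x$-independent $\sigma\in S^m_{\rho,0}$, then all the assumptions of Theorem \ref{suff} hold.
\end{thm}

We now compare these results with the earlier ones. In the setting of Theorem B we have $m=-\kappa(I)$. Under \eqref{range}, $I$ is the only extremal set. If exactly one inequality of \eqref{range}, with index $j\in I$, is replaced by equality, the extremal sets are $I$ and $I\setminus\{j\}$. This gives the following.

\begin{cor}
Let $X_j,Y,\rho,\delta,m$ be as in Theorem B.
\begin{enumerate}
\item Under \eqref{range}, \eqref{bdd} holds if and only if $1/p\le\sum_j1/p_j$ and $1/q\le\sum_j1/q_j$.
\item If $s_1=\theta_1$ and the rest of \eqref{range} holds, then \eqref{bdd} holds if and only if
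\[
q_1\le1,\qquad\frac1q\le\sum_{j=2}^N\frac1{q_j},\qquad\frac1p\le\min\Big\{\frac1{p_1},\frac1{q_1}\Big\}+\sum_{j=2}^N\frac1{p_j}.
\]
\item If $s=-\theta_0$ and the rest of \eqref{range} holds, then \eqref{bdd} holds if and only if
\[
q=\infty,\qquad\frac1p\le\sum_{j=1}^N\frac1{p_j},\qquad\max\Big\{1,\frac1p\Big\}\le\sum_{j=1}^N\frac1{q_j}.
\]
\end{enumerate}
\end{cor}

Taking the spaces $F^0_{p_j,2}$ and $F^0_{p,2}$, we recover Theorem A for $p<\infty$.

Condition (d) is not implied by the others. For example, let $N=3$, $p<1$, $p_1=p_2=2p$, $p_3=p$, $s=s_1=s_2=0$, $s_3>n/p$ and $\rho(1/p-1)>(1-\rho)/2$. Then $\{1,2\}$ is the only extremal set and $m_*=n-n/p$. At this order, \eqref{bdd} holds exactly when $1/q_1+1/q_2>1$, or $1/q_1+1/q_2=1$ and $q\ge2$.

For $\rho>0$, the embeddings $B^{s+\ep}_{p,\infty}\hookrightarrow F^s_{p,q}\hookrightarrow B^s_{p,\infty}$ show that $m_*$ is the critical order for Triebel--Lizorkin spaces too. We do not treat the endpoint $m=m_*$ for those spaces when $\rho>0$.

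Several tools come from earlier work. The convolution estimate in Proposition \ref{key} is that of \cite{KMT} and \cite[Proposition 2.3]{S3}; we combine it with the usual almost diagonalization by wave packets (see \cite{Gr}). Rescaling to $\rho=0$ is familiar from \cite{MT2}. Testing lattice sums of bumps on oscillating trigonometric sums goes back to \cite{MT1}, which uses \cite{W}. To reach the endpoints, we keep track of the position and the dyadic frequency of each piece at the same time.

Section \ref{pre} contains the notation and the basic estimates. Theorems \ref{suff} and \ref{nec} are proved in Sections \ref{secsuff} and \ref{secnec}, respectively.

\section{Preliminaries}\label{pre}

We write $\la x\ra=(1+|x|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$, with $1/0=\infty$. The number $M$ can be taken as large as we wish and $\ep>0$ is small; both may change from line to line.

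Fix a smooth, radial, nonincreasing $\psi_0$ which equals $1$ for $|\xi|\le2^{1/4}$ and $0$ for $|\xi|\ge2^{3/4}$. Put $\psi_\ell=\psi_0(2^{-\ell}\cdot)-\psi_0(2^{1-\ell}\cdot)$ for $\ell\ge1$, and $\Delta_\ell=\psi_\ell(D)$. Let $\D_t$ be the set of dyadic cubes of side $2^{-t}$. Then
\[
\|f\|_{B^s_{p,q}}=\big\|2^{\ell s}\|\Delta_\ell f\|_p\big\|_{\ell^q},\qquad
\|f\|_{F^s_{p,q}}=\big\|\|2^{\ell s}\Delta_\ell f\|_{\ell^q}\big\|_p\quad(p<\infty),
\]
\[
\|f\|_{F^s_{\infty,q}}=\sup_{t\ge0,\ Q\in\D_t}\Big(\frac1{|Q|}\int_Q\sum_{\ell\ge t}|2^{\ell s}\Delta_\ell f|^q\Big)^{1/q},\qquad F^s_{\infty,\infty}=B^s_{\infty,\infty}.
\]
We use the following standard facts (see \cite{Tr,FJ}). Both scales increase with $q$ and embed in $B^s_{p,\infty}$. For $p\le2$ we have $h^p=F^0_{p,2}\hookrightarrow B^0_{p,2}$. If $\supp\widehat g_\ell\subset\supp\psi_\ell$, then $\|\sum g_\ell\|_{B^s_{p,q}}\lesssim\|2^{\ell s}\|g_\ell\|_p\|_{\ell^q}$.

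A \emph{$t$-step function} is a function constant on each cube of $\D_t$. We identify $0$-step functions with sequences on $\Z^n$. Let $E_t$ be the operator of averaging over the cubes of $\D_t$, and put
\[
A_tf=(E_t|f|^2)^{1/2},\qquad\T_tF=\sum_{\mu\in\Z^n}\la\mu\ra^{-M}F(\cdot+2^{-t}\mu),\qquad A_t^*=\T_tA_t.
\]
The operator $\T_t$ is bounded on $L^p$, uniformly in $t$. Let $t\le t'$ and $F\ge0$. For $Q\in\D_t$, the cube $Q+2^{-t'}\mu$ is covered by $2^n$ cubes $Q+2^{-t}\mu'$ with $\la\mu'\ra\lesssim\la\mu\ra$. Hence
\begin{equation}\label{tails}
A_t\T_{t'}F\lesssim\T_tA_tF,\qquad\text{and}\qquad\T_{t'}F\lesssim\T_tF\ \text{ if $F$ is a $t$-step function}.
\end{equation}
If $F$ is a $t'$-step function and $0<a,b\le\infty$, comparison of $\ell^a$ and $\ell^b$ gives
\begin{equation}\label{steps}
\begin{gathered}
2^{-(t'-t)n(1/a-1/b)_+}\|F\|_b\le\|(E_tF^a)^{1/a}\|_b\le2^{(t'-t)n(1/b-1/a)_+}\|F\|_b,\\
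\|F\|_b\le2^{t'n(1/a-1/b)}\|F\|_a\quad\text{if }a\le b .
\end{gathered}
\end{equation}
For $a=\infty$, $(E_tF^a)^{1/a}$ means the maximum over the cube.

If $\supp\widehat f\subset\{|\xi|\le2^{\ell+1}\}$, let $f^\#$ be the $\ell$-step function equal to $\sup_Q|f|$ on $Q\in\D_\ell$. Peetre's maximal inequalities (see \cite{Tr}) and the reproducing formula give
\begin{equation}\label{peetre}
\|f^\#\|_p\lesssim\|f\|_p,\qquad f^\#\lesssim A_\ell^*f,\qquad
\big\|\sup_\ell2^{\ell s}(\Delta_\ell g)^\#\big\|_p\lesssim\|g\|_{F^s_{p,\infty}}.
\end{equation}

\begin{lem}\label{bern}
Let $\supp\widehat f\subset\{|\xi|\le2^{\ell+1}\}$, $r\in\N_0$ and $t=\min\{\ell,r\}$.
\begin{enumerate}
\item There is a $t$-step function $F\ge A^*_rf$ with $\|F\|_p\lesssim2^{(\ell-r)_+n(1/p-1/2)_+}\|f\|_p$. The same $F$ serves for all $r\ge\ell$.
\item $\|f\|_p\lesssim2^{(\ell-r)_+n(1/2-1/p)_+}\|A_tf\|_p$.
\item There is a $0$-step function $F$ with $\|F\|_p\lesssim2^{\ell n/p}\|f\|_p$ such that $2^{(\ell-r)_+n/2}A_r^*f\le F$ for all $r\ge\ell$ and, if $p\le2$, for all $r\ge0$.
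\end{enumerate}
\end{lem}

\begin{proof}
(1) If $r\ge\ell$, then $A_r^*f\lesssim\T_\ell f^\#$ by \eqref{tails}. If $r<\ell$, apply \eqref{steps} to $f^\#$.

(2) We have $\|f\|_p\lesssim\|A_\ell f\|_p$ by \eqref{peetre}. Now apply \eqref{steps} to $A_\ell f$.

(3) Let $F_0=\sup_R|f|$ on each $R\in\D_0$. Then $\|F_0\|_p\le2^{\ell n/p}\|f^\#\|_p$ and $A_r^*f\lesssim\T_0F_0$. For $r<\ell$ and $p\le2$, use $A_r^*f\lesssim2^{rn/2}A_0^*f$ and (1) with $r=0$.
\end{proof}

For $\alpha,\beta\ge0$, let $\fb(\alpha,\beta)$ and $\ff(\alpha,\beta)$ be the spaces of sequences $(x(\ell))_{\ell\ge0}$ of $0$-step functions with the quasi-norms
\[
\big\|\|x(\ell)\|_{1/\alpha}\big\|_{\ell^{1/\beta}}\qquad\text{and}\qquad\big\|\|x(\ell)\|_{\ell^{1/\beta}}\big\|_{1/\alpha},
\]
respectively. These spaces increase when $\alpha$ or $\beta$ decreases. Both $\T_0$ and convolution in $\ell$ with $2^{-\ep|\ell|}$ are bounded on them. Within either scale, the indices add under multiplication. Minkowski's inequality gives
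\begin{equation}\label{mink}
\ff(\alpha,\beta)\hookrightarrow\fb(\alpha,\min\{\alpha,\beta\}),\qquad\fb(\alpha,\beta)\hookrightarrow\ff(\min\{\alpha,\beta\},\beta).
\end{equation}
Let $\mathcal X_j$ be $\fb(u_j,v_j)$ or $\ff(u_j,v_j)$, according as $X_j$ is a Besov or a Triebel--Lizorkin space. In the same way let $\mathcal Y$ be $\fb(1-u_0,1-v_0)$ or $\ff(1-u_0,1-v_0)$. From now on,
\[
a_j=\theta_j-s_j\qquad(j\in I).
\]

\begin{lem}\label{emb}
$\|2^{\ell(n/2-a_j)}A_0\Delta_\ell f\|_{\mathcal X_j}\lesssim\|f\|_{X_j}$ and $\|g\|_Y\lesssim\|2^{\ell(a_0-n/2)}A_0\Delta_\ell g\|_{\mathcal Y}$.
\end{lem}

\begin{proof}
For Besov spaces this is Lemma \ref{bern} with $r=0$. For Triebel--Lizorkin spaces we use the Jawerth--Franke embeddings for sequence spaces \cite{V}. They state that, for $\ell$-step functions $h_\ell$ and $0<q\le\infty$,
\begin{align}
\big\|2^{\ell n(1/2-1/p)}\|h_\ell\|_2\big\|_{\ell^p}&\lesssim\big\|\sup_\ell|h_\ell|\big\|_p&&(0<p<2),\label{J}\\
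\big\|\|h_\ell\|_{\ell^q}\big\|_p&\lesssim\big\|2^{\ell n(1/2-1/p)}\|h_\ell\|_2\big\|_{\ell^p}&&(2<p<\infty).\label{F}
\end{align}
Let $R$ range over $\D_0$.

Consider $X_j$, and put $h_\ell=2^{\ell s_j}\Delta_\ell f$. If $p_j<2$, apply \eqref{J} to $h_\ell^\#\mathbf 1_R$, sum over $R$ and use \eqref{peetre}. If $p_j\ge2$, we may assume $q_j\ge2$. Then
\[
\big\|\|h_\ell\|_{L^2(R)}\big\|_{\ell^{q_j}}\le\big\|\|h_\ell\|_{\ell^{q_j}}\big\|_{L^2(R)}.
\]
We bound the $L^2(R)$-norm by the $L^{p_j}(R)$-norm, or by the $L^{q_j}(R)$-norm if $p_j=\infty$.

Consider $Y$, and put $h_\ell=2^{\ell s}\Delta_\ell g$. If $2<p<\infty$, apply \eqref{F} to $h_\ell^\#\mathbf 1_R$ and use $A_0h_\ell^\#\lesssim\T_0A_0h_\ell$, which follows from \eqref{peetre} and \eqref{tails}. In the remaining cases we may assume $q\le2$. If $p\le2$, then $\|\|h_\ell\|_{\ell^q}\|_{L^p(R)}\le\|\|h_\ell\|_{L^2(R)}\|_{\ell^q}$. If $p=\infty$ and $Q\in\D_t$, then
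\[
\Big(\frac1{|Q|}\int_Q|h_\ell|^q\Big)^{1/q}\le2^{(t-\ell)n/2}\,\|2^{\ell n/2}A_0h_\ell\|_\infty,
\]
and we sum the $q$-th powers over $\ell\ge t$.
\end{proof}

The next lemma is a H\"older inequality for functions living on different scales. It holds for any number of factors.

\begin{lem}\label{holder}
Let $u(I)\ge1$, $t_0,\dots,t_N\in\N_0$ and $H_t=\{j\in I:t_j\ge t\}$. If $F_j\ge0$ is a $t_j$-step function for each $j\ge1$, then
\[
\Big\|E_{t_0}\prod_{j=1}^NF_j\Big\|_p\le2^{n\sum_{t\ge1}(u(H_t)-1)_+}\prod_{j=1}^N\|F_j\|_{p_j}.
\]
\end{lem}

\begin{proof}
Put $G_t=1$ for large $t$, and define downwards
\[
G_{t-1}=(E_{t-1}G_t^a)^{1/a}\prod_{j\ge1,\ t_j=t-1}F_j,
\]
where $a=1$ if $t>t_0$ and $a=p$ if $t\le t_0$. Then $G_t$ is a $t$-step function, and the left side of the inequality equals $\|G_0\|_p$. Let $\beta_t=u(H_t\setminus\{0\})$, so that $\beta_t-1/a=u(H_t)-1$. By \eqref{steps} and H\"older's inequality,
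\[
\|G_{t-1}\|_{1/\beta_{t-1}}\le2^{n(u(H_t)-1)_+}\|G_t\|_{1/\beta_t}\prod_{j\ge1,\ t_j=t-1}\|F_j\|_{p_j}.
\]
Finally, $\|G_0\|_p\le\|G_0\|_{1/\beta_0}$ because $\beta_0\ge1/p$.
\end{proof}

We close this section with the estimate of one dyadic piece of the operator. For $\bl=(\ell_0,\dots,\ell_N)\in\N_0^{N+1}$, let $L\ge L'$ be its two largest entries, and put
\[
r=\lfloor\rho L\rfloor,\qquad\omega(\bl)=2^{mL-(L-r)n-M(L-L')}\prod_{j\in I}2^{(\ell_j-r)_+n/2}.
\]
We write $f_{j,\ell}=\Delta_\ell f_j$ and $T_{\bl}=\Delta_{\ell_0}T_\sigma(f_{1,\ell_1},\dots,f_{N,\ell_N})$.

\begin{prop}\label{key}
Let $\sigma\in S^m_{\rho,\rho}$. If $\ell_0>r$, let $\Theta=\psi_{\ell_0}$. If $\ell_0\le r$, let $\Theta$ be $\psi_0(2^{-r}\cdot)$ or $\psi_0(2^{-r-1}\cdot)$. Then
\begin{equation}\label{key1}
A_r\big[\Theta(D)T_\sigma(f_{1,\ell_1},\dots,f_{N,\ell_N})\big]\lesssim\omega(\bl)\prod_{j=1}^NA_r^*f_{j,\ell_j}.
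\end{equation}
Consequently, with $t_0=\min\{\ell_0,r\}$,
\begin{equation}\label{key2}
A_{t_0}T_{\bl}\lesssim\omega(\bl)\,\T_{t_0}E_{t_0}\prod_{j=1}^NA_r^*f_{j,\ell_j}.
\end{equation}
\end{prop}

\begin{proof}
Let $L_1=\max_{j\ge1}\ell_j$, so that $L'\le L_1\le L$. After inserting a dyadic cutoff, we may assume that $\la\bx\ra\approx2^{L_1}$ on $\supp\sigma$. Then $\tilde\sigma(x,\bx)=\sigma(2^{-r}x,2^r\bx)$ satisfies
\[
|\partial_x^\alpha\partial_{\bx}^\beta\tilde\sigma|\lesssim2^{mL+(|m|+|\beta|)(L-L')}.
\]
Put $g_j=f_{j,\ell_j}(2^{-r}\cdot)$ and $g_0=\Theta(2^rD)h$, where $\|h\|_2=1$ and $h$ is supported in a cube $R\in\D_0$ with center $z$. By scaling and duality, \eqref{key1} reduces to
\begin{equation}\label{dual}
|\la T_{\tilde\sigma}(g_1,\dots,g_N),g_0\ra|\lesssim\omega(\bl)\prod_{j=1}^N\sum_\mu\la\mu\ra^{-M}\|g_j\|_{L^2(R+\mu)}.
\end{equation}

Take $\varphi\in\Sh$ with $\supp\widehat\varphi\subset\{|\xi|\le1\}$ and $\|\varphi\|_2=(2\pi)^{-n/2}$. Let $\varphi_{y,\eta}(x)=e^{i\eta\cdot x}\varphi(x-y)$ and $\mathcal Vg(y,\eta)=\la g,\varphi_{y,\eta}\ra$. Then $g=\iint\mathcal Vg(y,\eta)\varphi_{y,\eta}\,dy\,d\eta$, and we expand all of $g_0,\dots,g_N$ in this way. The function $T_{\tilde\sigma}(\varphi_{y_1,\eta_1},\dots,\varphi_{y_N,\eta_N})(x)$ is a constant multiple of
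\[
e^{ix\cdot(\eta_1+\dots+\eta_N)}\int\tilde\sigma(x,\boldsymbol\eta+\bx)\prod_{j=1}^Ne^{i(x-y_j)\cdot\xi_j}\widehat\varphi(\xi_j)\,d\bx.
\]
Put $\zeta=\eta_0-\eta_1-\dots-\eta_N$. Integration by parts in $\bx$ and $x$ gives, for any $M_1,M_2$,
\[
|\la T_{\tilde\sigma}(\varphi_{y_1,\eta_1},\dots,\varphi_{y_N,\eta_N}),\varphi_{y_0,\eta_0}\ra|\lesssim2^{mL+C_1(L-L')}\la\zeta\ra^{-M_2}\prod_{j=1}^N\la y_j-y_0\ra^{-M_1}.
\]
Here $C_1$ depends on $M_1$ but not on $M_2$.

On the support of $\mathcal Vg_j$ we have $|\eta_j|\lesssim2^{(\ell_j-r)_+}$, and $|\eta_j|\approx2^{\ell_j-r}$ if $\ell_j-r\ge3$. If both $L-L'$ and $L-r$ are large, it follows that $|\zeta|\gtrsim2^{L-r}$. Since $L-r\ge(1-\rho)(L-L')$, in all cases $\la\zeta\ra\gtrsim2^{(1-\rho)(L-L')}$. Thus a large $M_2$ supplies any negative power of $2^{L-L'}$.

For fixed $\zeta$, we integrate $\prod_{j\in I}|\mathcal Vg_j(y_j,\eta_j)|$ in the remaining frequency variables. We use $L^2$ for the two largest $\ell_j$, and $L^1$ and the Cauchy--Schwarz inequality for the others. The result is at most a constant times
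\[
2^{-(L-r)n+(L-L')n/2}\prod_{j\in I}2^{(\ell_j-r)_+n/2}\|\mathcal Vg_j(y_j,\cdot)\|_2 .
\]
By Plancherel's theorem,
\[
\|\mathcal Vg_j(y,\cdot)\|_2\lesssim\sum_\mu\la y-z-\mu\ra^{-M_1}\|g_j\|_{L^2(R+\mu)}.
\]
Also $\|\mathcal Vg_0(y,\cdot)\|_2\lesssim\la y-z\ra^{-M_1}$, because the kernel of $\Theta(2^rD)$ is bounded in $L^1(\la x\ra^{M_1}dx)$. Integrating in $y_0,\dots,y_N$, with $M_1>NM+n$, we obtain \eqref{dual}.

For \eqref{key2} with $\ell_0\le r$, take $\Theta=\psi_0(2^{-r-1}\cdot)$. Then $\Delta_{\ell_0}=\Delta_{\ell_0}\Theta(D)$, and $|\Delta_{\ell_0}g|\lesssim\T_{\ell_0}E_{\ell_0}|g|\le\T_{\ell_0}E_{\ell_0}A_rg$ for any $g$.
\end{proof}

\section{Proof of Theorem \ref{suff}}\label{secsuff}

It is enough to take $\sigma\in S^m_{\rho,\rho}$ and $f_j\in\Sh$ with $\|f_j\|_{X_j}=1$. We have $T_\sigma(f_1,\dots,f_N)=\sum_{\bl}T_{\bl}$, with convergence in $\Sh$. For each $\bl$, choose the smallest distinct $i,i'\in I$ with $\ell_i=L$ and $\ell_{i'}=L'$. We may restrict the sum to a fixed pair $(i,i')$.

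Given $H$, we write $H'=H\setminus\{0\}$ and $w'=\sum_{j\ge1,\,j\notin H}w_j$. Observe that (b) implies $w_0=u_0$ when $0\notin H$.

\subsection{The case $\rho=0$}
Let $x_j(\ell)=2^{\ell(n/2-a_j)}A_0^*f_{j,\ell}$. By Lemma \ref{emb} and \eqref{key2}, we have $\|x_j\|_{\mathcal X_j}\lesssim1$, and it suffices to show $\|y\|_{\mathcal Y}\lesssim1$ for
\[
y(\ell_0)=\sum_{\ell_1,\dots,\ell_N}K(\bl)\prod_{j=1}^Nx_j(\ell_j),\qquad K(\bl)=2^{(m-n)L-M(L-L')+\sum_{j\in I}a_j\ell_j}.
\]
Put $H=\{i,i'\}\cup\{j:a_j>0\}$. Since $\kappa(H)=a(H)-n$,
\[
K(\bl)\le2^{(m+\kappa(H))L}\prod_{j\in H}2^{-\ep(L-\ell_j)}\prod_{j\notin H}2^{a_j\ell_j}.
\]
If $m+\kappa(H)<0$, then $K(\bl)\le2^{-\ep L}$. H\"older's inequality and $1/p\le\sum1/p_j$ give $\|y(\ell_0)\|_p\lesssim2^{-\ep\ell_0}$, which is enough.

Otherwise $m=m_*$ and $H$ is extremal. For $j\ge1$, $j\notin H$, let $z_j=\sum_\ell2^{a_j\ell}x_j(\ell)$. Then
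\begin{equation}\label{zj}
\|z_j\|_{1/w_j}\lesssim1.
\end{equation}
This is clear if $a_j<0$. If $a_j=0$, it follows from $\mathcal X_j\hookrightarrow\ff(w_j,1)$, a consequence of (b) and \eqref{mink}. Regarded as a constant sequence, $z_j$ lies in $\ff(w_j,0)$. Set
\[
G(L)=\prod_{j\in H'}\Big(\sum_{\ell\le L}2^{-\ep(L-\ell)}x_j(\ell)\Big)\prod_{j\ge1,\,j\notin H}z_j.
\]
Collect the Besov factors from $H'$ into one group, and all other factors into another. This writes $G$ as a product of elements of bounded norm in $\fb(\alpha,\beta)$ and $\ff(\alpha',\beta')$, where
\[
\alpha+\alpha'=u(H')+w',\qquad\beta+\beta'=v(H'),\qquad\beta+\alpha'=d(H')+w'.
\]
Applying \eqref{mink} to either factor, we see that $G$ is bounded in both of the spaces
\begin{equation}\label{both}
\fb\big(u(H')+w',\ \min\{v(H'),d(H')+w'\}\big),\qquad
\ff\big(\min\{u(H'),d(H')\}+w',\ v(H')\big).
\end{equation}

Suppose $0\in H$. Then $y(\ell_0)\le\sum_{L\ge\ell_0}2^{-\ep(L-\ell_0)}G(L)$. Conditions (a) and (c) say that
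\[
v(H')\ge1-v_0,\qquad u(H')+w'\ge1-u_0,\qquad d(H')+w'\ge1-d_0.
\]
If $Y$ is a Besov space, then $d_0=v_0$ and the first space in \eqref{both} embeds in $\mathcal Y$. Otherwise $d_0=u_0$ and the second one does.

Suppose $0\notin H$. Then $y(\ell_0)\le2^{a_0\ell_0}\sum_LG(L)$. By (a) and (c), the second space in \eqref{both} embeds in $\ff(1/p,1)$, so $\|\sum_LG(L)\|_p\lesssim1$. Moreover, either $a_0<0$, or $a_0=0$ and $1-v_0=0$ by (b). In both cases $\|y\|_{\mathcal Y}\lesssim1$.

\subsection{The case $0<\rho<1$}
Now $d_j=v_j$ for all $j$. Write $\kappa=\rho\Phi_1+(1-\rho)\Phi_2$, where
\[
\Phi_1(H)=n(u(H)-1)_+-s(H),\qquad\Phi_2(H)=a(H)-n.
\]

\begin{lem}\label{comb}
If $H\subset K\subset I$ and $|H|\ge2$, then $\rho\Phi_1(K)+(1-\rho)\Phi_2(H)\le-m_*$. Equality implies that $H$ is extremal and $K\setminus H\subset Z(H)$.
\end{lem}

\begin{proof}
Let $(K,H)$ maximize the left side. Every $j\in K\setminus H$ has $a_j\le0$, since otherwise we could add it to $H$. Thus $s_j\ge\theta_j\ge n(u_j)_+$, and
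\[
\Phi_1(K)-\Phi_1(H)\le\sum_{j\in K\setminus H}\big(n(u_j)_+-s_j\big)\le0 .
\]
So the maximum is at most $\kappa(H)\le-m_*$. The value $-m_*$ is attained by a pair with $K=H$, so all these inequalities are equalities. Hence $H$ is extremal and $s_j=\theta_j=nu_j>0$ on $K\setminus H$. If $K\ne H$, equality in the first inequality also forces $u(H)\ge1$.
\end{proof}

In particular, if $H$ is extremal and $j\notin H\cup Z(H)$, then $\Phi_1(H\cup\{j\})<\Phi_1(H)$. This gives
\begin{equation}\label{low}
\begin{aligned}
&s_j>nu_j&&\text{if }j\ge1,\ u(H)\ge1,\\
&s<n(\min\{u(H),1/p\}-1)&&\text{if }j=0,\ u(H)\ge1,\\
&s<0&&\text{if }j=0,\ u(H)<1.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Reduction to the critical pieces.}
Let $H_t=\{j:\ell_j\ge t\}$. We combine \eqref{key2}, Lemma \ref{bern}(1), (2), and Lemma \ref{holder} with $t_j=\min\{\ell_j,r\}$. The result is
\begin{equation}\label{crude}
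2^{\ell_0s}\|T_{\bl}\|_p\lesssim2^{\Psi(\bl)}\prod_{j=1}^N2^{\ell_js_j}\|f_{j,\ell_j}\|_{p_j},
\end{equation}
where
\[
\Psi(\bl)=mL-M(L-L')+\sum_{1\le t\le r}\Phi_1(H_t)+\sum_{r<t\le L}\Phi_2(H_t).
\]
In addition to $i$ and $i'$, fix the set $V=\{j:\ell_j>r\}$. Let $g$ be the sum of the corresponding $T_{\bl}$, and $g_k$ the part of this sum with $\ell_0=k$. We must show $\|g\|_Y\lesssim1$. For this it is enough that $\|2^{ks}\|g_k\|_p\|_{\ell^q}\lesssim1$. Whenever $\Psi(\bl)\le C-\ep L$ throughout the sum, this follows from \eqref{crude}.

If $i'\notin V$, then $L-L'\ge(1-\rho)L$, and so $\Psi(\bl)\le-L$. Let $i'\in V$, and put
\[
H=\{i,i'\}\cup\{j\in V:a_j>0\}.
\]
We have
\[
\sum_{r<t\le L}\Phi_2(H_t)=(L-r)\Phi_2(H)-\sum_{j\in H}a_j(L-\ell_j)+\sum_{j\in V\setminus H}a_j(\ell_j-r),
\]
and the last sum is nonpositive. Since $r=\rho L+O(1)$, it follows that
\begin{equation}\label{psi}
\Psi(\bl)\le C-\ep\sum_{j\in H}(L-\ell_j)+\frac1\rho\sum_{1\le t\le r}\big[m+\rho\Phi_1(H_t)+(1-\rho)\Phi_2(H)\big].
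\end{equation}
Here $H_t\supset V\supset H$. By Lemma \ref{comb}, every bracket is at most $-\ep$ unless
\[
m=m_*,\qquad H\text{ is extremal},\qquad V\setminus H\subset Z(H).
\]
We therefore assume these three conditions from now on.

For $j\in H'$ put
\[
x_{j,L}=\sum_{r<\ell\le L}2^{-\ep(L-\ell)}\,2^{\ell s_j-(\ell-r)(\theta_j-n/2)}A_r^*f_{j,\ell},
\]
and let
\[
G_L=2^{-rn(u(H)-1)_+}\prod_{j\in H'}x_{j,L},\qquad\gamma_L=\Big\|\prod_{j\in H'}x_{j,L}\Big\|_{1/u(H')}.
\]
Then $G_L$ is an $r$-step function. Lemma \ref{bern}(1) and H\"older's inequality give $\|\gamma\|_{\ell^{1/v(H')}}\lesssim1$.

Fix $L$, $\ell_0$ and the $\ell_j$ with $j\notin H$, and sum over the other $\ell_j$. We use $m=-\kappa(H)$ and the identity $(\ell_j-r)\theta_j-\ell_js_j=(L-r)\theta_j-Ls_j-a_j(L-\ell_j)$. This yields
\begin{equation}\label{point}
\sum\omega(\bl)\prod_{j=1}^NA_r^*f_{j,\ell_j}\lesssim C_{\ell_0,L}\,G_L\prod_{j\ge1,\,j\notin H}2^{(\ell_j-r)_+n/2}A_r^*f_{j,\ell_j},
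\end{equation}
where
\[
C_{\ell_0,L}=\begin{cases}2^{-\ep(L-\ell_0)-\ell_0s-(\ell_0-r)(\theta_0-n/2)}&\text{if }0\in H,\\ 2^{(\ell_0-r)_+n/2}&\text{if }0\notin H.\end{cases}
\]

\medskip\noindent\textbf{Case I: $u(H)<1$.}
Here $Z(H)=\emptyset$ and $V=H$. Let $k_*=\max_{j\notin H}\ell_j\le r$, with $k_*=0$ if $H=I$. For $1\le t\le k_*$ we have $H_t\ne H$, and hence $\Phi_1(H_t)\le\Phi_1(H)-\ep$.

If $0\in H$, then \eqref{psi} gives $\Psi(\bl)\le C-\ep\sum_{j\in H}(L-\ell_j)-\ep k_*$. By \eqref{crude},
\[
2^{ks}\|g_k\|_p\lesssim\sum_{L\ge k}2^{-\ep(L-k)}\prod_{j\in H'}\sum_{\ell\le L}2^{-\ep(L-\ell)}2^{\ell s_j}\|f_{j,\ell}\|_{p_j}.
\]
This is bounded in $\ell^q$, because $v(H')\ge1/q$ by (a).

If $0\notin H$, let $G=\sum_LG_L$. By (a), $\|G\|_{1/u(H)}\le\sum_L\gamma_L\lesssim1$. Fix all $\ell_j$ with $j\notin H$, and let $h$ be the sum of the $T_{\bl}$ over the other indices. Let $F_j$ be the $\ell_j$-step majorants from Lemma \ref{bern}(1). Then \eqref{key2} and \eqref{point} give
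\[
A_{\ell_0}h\lesssim\T_{\ell_0}E_{\ell_0}\Big[(E_{k_*}G)\prod_{j\ge1,\,j\notin H}F_j\Big].
\]
Apply Lemma \ref{holder}, with $E_{k_*}G$ as a single factor in $L^{1/u(H)}$. We obtain
\[
2^{\ell_0s}\|h\|_p\lesssim2^{\sum_{1\le t\le k_*}(\Phi_1(H_t)-\Phi_1(H))}\le2^{-\ep k_*},
\]
which can be summed over the $\ell_j$, $j\notin H$.

\medskip
In the remaining cases $u(H)\ge1$. Let $j\ge1$ and $j\notin H$. By \eqref{low}, either $s_j>nu_j$ and $\ell_j\le r$, or $j\in Z(H)$. In the second case $s_j=nu_j$, $p_j\le2$ and $v_j\ge1$. Let $z_j$ be the sum over $\ell$ of the $0$-step majorants for $f_{j,\ell}$ given by Lemma \ref{bern}(3). Then \eqref{zj} holds for the same reasons as before. Thus $z=\prod z_j$ satisfies $\|z\|_\infty\le\|z\|_{1/w'}\lesssim1$. Summing \eqref{point}, we get for fixed $\ell_0$ and $L$
\begin{equation}\label{point2}
\sum_{\ell_1,\dots,\ell_N}\omega(\bl)\prod_{j=1}^NA_r^*f_{j,\ell_j}\lesssim C_{\ell_0,L}\,zG_L.
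\end{equation}

\medskip\noindent\textbf{Case II: $u(H)\ge1$ and $0\in V$.}
If $0\in H$, then $u(H')-1/p=u(H)-1$, so $\|G_L\|_p\le\gamma_L$ by \eqref{steps}. By \eqref{key2}, \eqref{point2} and Lemma \ref{bern}(2),
\[
2^{ks}\|g_k\|_p\lesssim\sum_{L\ge k}2^{-\ep(L-k)}\gamma_L,
\]
and (a) finishes this case.

If $0\notin H$, then $0\in Z(H)$. Hence $p\ge2$, $s=-\theta_0=-nu_0$, and $q=\infty$ by (b). The same estimates and (a) give
\[
2^{ks}\|g_k\|_p\lesssim\sum_L2^{-rnu_0}\|G_L\|_p\le\sum_L\|G_L\|_1\le\sum_L\gamma_L\lesssim1.
\]

\medskip\noindent\textbf{Case III: $u(H)\ge1$ and $0\notin V$.}
For $Q\in\D_r$ let $c(L,Q)=\int_QG_L$. Then $\|c(L,\cdot)\|_{\ell^{1/u(H)}}=\gamma_L$. Hence
\[
\|c\|_{\ell^{1/\beta}}\lesssim1,\qquad\text{where }\beta=\min\{u(H),v(H)\}\ge1.
\]
For $R\in\D_0$, let $c_R$ be the family of the $c(L,Q)$ with $Q\subset R$, and put $h(R)=\|c_R\|_{\ell^{1/\beta}}$. Condition (c) reads $\beta+w'\ge1/p$, so
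\begin{equation}\label{zh}
\|zh\|_p\lesssim1.
\end{equation}
By \eqref{key2} and \eqref{point2},
\[
2^{ks}\|g_k\|_p\lesssim\|zB_k\|_p,\qquad\text{where }B_k(R)=2^{ks}\Big\|E_k\sum_{L:\,r\ge k}G_L\Big\|_{L^p(R)}.
\]
The integrals of the last sum over the $2^{kn}$ cubes of $\D_k$ in $R$ are sums of disjoint subfamilies of $c_R$. So for any $\beta'\ge1$ their $\ell^{1/\beta'}$-norm is at most $\|c_R\|_{\ell^{1/\beta'}}$. H\"older's inequality then gives
\begin{equation}\label{Bk}
B_k(R)\le2^{k(s+n-n\min\{\beta',1/p\})}\|c_R\|_{\ell^{1/\beta'}}.
\end{equation}

If $0\in Z(H)$, then $s=n(1/p-1)$ and $q=\infty$, and \eqref{Bk} with $\beta'=\beta$ suffices. Let $0\notin Z(H)$. By \eqref{low}, (a) and (d),
\[
s<n(\min\{u(H),1/p\}-1),\qquad s\le n(v(H)-1).
\]
If the second inequality is strict, then $B_k\le2^{-\ep k}h$, and we are done by \eqref{zh}. It remains to consider
\[
s=n(\beta-1),\qquad1\le\beta=v(H)<1/p.
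\]

Suppose first that $s>0$. Arrange $c_R$ in decreasing order as $c_1^*\ge c_2^*\ge\cdots$. Put $b_t=2^{tn\beta}c^*_{2^{tn}}$, so that $\|b\|_{\ell^{1/\beta}}\lesssim h(R)$. The entries of rank in $[2^{tn},2^{(t+1)n})$ have $\ell^{1/\beta'}$-norm $\lesssim2^{tn(\beta'-\beta)}b_t$. Apply \eqref{Bk} to each such group, with $\beta'=1/p$ if $t\le k$ and $\beta'=1$ if $t>k$. This gives
\[
B_k(R)^p\lesssim\sum_t2^{-\ep|k-t|}b_t^p,\qquad\text{and hence}\qquad\|B_k(R)\|_{\ell^{1/\beta}_k}\lesssim h(R).
\]
By (d), $q\ge1/\beta>p$. Minkowski's inequality and \eqref{zh} now yield $\|\|zB_k\|_p\|_{\ell^q}\lesssim1$.

Finally suppose that $s=0$. Then $\beta=1$, $p<1$, and $q\ge2$ by (d). The sum defining $g$ runs over a certain set of $(\ell_1,\dots,\ell_N)$ and over all $\ell_0\le r$. Therefore
\[
g=\sum_{\ell_1,\dots,\ell_N}\psi_0(2^{-r}D)T_\sigma(f_{1,\ell_1},\dots,f_{N,\ell_N}).
\]
By \eqref{key1} and \eqref{point2}, $E_0|g|\lesssim zE_0\sum_LG_L\le zh$. On a unit cube $R$, the local maximal function defining $h^p$ is dominated by the Hardy--Littlewood maximal function of $g\mathbf 1_{3R}$. The weak $(1,1)$ inequality and $p<1$ thus give
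\[
\|g\|_{B^0_{p,q}}\lesssim\|g\|_{h^p}\lesssim\|E_0|g|\|_p\lesssim1 .
\]
This completes the proof of Theorem \ref{suff}. \qed

\section{Proof of Theorem \ref{nec}}\label{secnec}

The $x$-independent symbols of $S^m_{\rho,0}$ form a Fr\'echet space. For fixed $f_j\in\Sh$, the map $\sigma\mapsto T_\sigma(f_1,\dots,f_N)\in Y$ is continuous. By the Banach--Steinhaus theorem, the assumed boundedness is therefore uniform on bounded sets of symbols.

Let $K_0$ be a large integer. Fix $\phi\in\Sh$ such that $\phi\ge0$, $\phi\ge1$ on $[-\pi,\pi]^n$, and $\supp\widehat\phi\subset\{|\xi|\le1/(8N)\}$. Write $[x]=\operatorname{dist}(x,2\pi\Z^n)$.

\begin{lem}\label{chirp}
Let $0\ne\eta\in C_c^\infty(\R^n)$, $\lambda\ge K_0$, $2^{-\lambda}\le\tau\le1$, $y\in\R^n$, and
\[
P(x)=\sum_{\nu\in\Z^n}\eta(2^{-\lambda}\nu)e^{i\tau2^{-\lambda}|\nu|^2}e^{i\nu\cdot(x-y)}.
\]
Then $|P(x)|\lesssim2^{\lambda n/2}\tau^{-n/2}(1+[x-y]/\tau)^{-M}$. Moreover, $|P|\gtrsim2^{\lambda n/2}\tau^{-n/2}$ on a periodic subset of $\{[x-y]\le C_0\tau\}$ whose measure in one period is $\gtrsim\tau^n$.
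\end{lem}

\begin{proof}
Let $t=\tau2^\lambda\ge1$ and $k(x)=\int\eta(\xi)e^{i(t|\xi|^2+x\cdot\xi)}d\xi$. The dispersive estimate, together with integration by parts for $|x|\ge Ct$, gives $|k(x)|\lesssim t^{-n/2}(1+|x|/t)^{-M}$. Poisson's formula gives $P(x)=2^{\lambda n}\sum_\mu k(2^\lambda(x-y+2\pi\mu))$, which proves the upper bound.

The integral of $|P|^2$ over a period is comparable to $2^{\lambda n}$. By the upper bound, at least half of it comes from $\{[x-y]\le C_0\tau\}$ if $C_0$ is large. On this set $|P|^2\lesssim2^{\lambda n}\tau^{-n}$, and the second assertion follows.
\end{proof}

Fix $H\subset I$ with $|H|\ge2$. A \emph{block} consists of a large integer $L$, the number $r=\lfloor\rho L\rfloor$, and integers $\lambda_j$, $j\in I$, subject to the following rules:
\begin{itemize}
\item $\lambda_j=L-r$ for $j\in H$;
\item for $j\notin H$, either $\lambda_j=0$, or $j\in Z(H)$ and $K_0\le\lambda_j\le L-r-K_0$.
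\end{itemize}
Put $\ell_j=r+\lambda_j$. Let $b=2^r$ if $u(H)\ge1$, and $b=1$ otherwise.

If $\lambda_j=0$, let $P_j=1$. Otherwise let $P_j$ be as in Lemma \ref{chirp} with $\lambda=\lambda_j$ and the following $\eta$. For $j\ge1$, $\eta$ equals $1$ on $\{1/(8N)\le|\xi|\le4\}$ and is supported in $\{1/(16N)\le|\xi|\le8\}$. For $j=0$, $|\eta|\le1$ and $\eta$ is supported in $\{2^{-1/8}\le|\xi|\le2^{1/8}\}$. Unless stated otherwise we make the \emph{standard choice}: $y=0$, $\tau=2^{-\lambda_j}$ if $u_j>1/2$, and $\tau=1$ if $u_j\le1/2$.

Let $N_1\ge1$ be the number of $j\ge1$ with $\lambda_j>0$, and put $\phi_*(x)=\phi(bx)^{N_1}\phi(x)^{N-N_1}$. Define
\begin{align*}
U_j(x)&=\begin{cases}2^{-\ell_js_j+\lambda_j(\theta_j-n)}\,b^{nu_j}\phi(bx)P_j(2^rx)&\text{if }\lambda_j>0,\\ \phi(x)&\text{if }\lambda_j=0,\end{cases}\qquad(j\ge1),\\
U_0(x)&=\begin{cases}2^{-\ell_0s-\lambda_0\theta_0}\,b^{n/p}\phi_*(x)P_0(2^rx)&\text{if }\lambda_0>0,\\ b^n\phi_*(x)&\text{if }\lambda_0=0.\end{cases}
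\end{align*}

\begin{lem}\label{symbol}
For each block there is an $x$-independent symbol $\sigma$, lying in a fixed bounded subset of $S^m_{\rho,0}$, such that
\[
T_\sigma(U_1,\dots,U_N)=2^{L(m+\kappa(H))}U_0.
\]
\end{lem}

\begin{proof}
For $j\ge1$ let $\Gamma_j=\{\nu\in\Z^n:2^{\lambda_j}/(8N)\le|\nu|\le2^{\lambda_j+2}\}$ if $\lambda_j>0$, and $\Gamma_j=\{0\}$ otherwise. The Fourier coefficients $\widehat P_j$ have modulus $1$ on $\Gamma_j$. Put $\Xi=2^{n(\lambda_1+\dots+\lambda_N-L+r)}$. For $\nu_0\in\supp\widehat P_0$, let $\mathcal N(\nu_0)$ be the number of $\bn\in\prod\Gamma_j$ with $\nu_1+\dots+\nu_N=\nu_0$.

We claim that $\mathcal N(\nu_0)\gtrsim\Xi$. Choose distinct $i,i'\in H$ with $i\ne0$, taking $i'=0$ if $0\in H$. If $i'\ne0$, choose any $\nu_{i'}$ with $2^{L-r}\le|\nu_{i'}|\le2^{L-r+1}$. For $j\ne0,i,i'$, choose any $\nu_j\in\Gamma_j$ with $|\nu_j|\le2^{\lambda_j}/(4N)$. There are $\gtrsim\Xi$ such choices, and for each of them the remaining vector $\nu_i$ belongs to $\Gamma_i$. This proves the claim.

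Take $\chi\in C_c^\infty(\{|\xi|<1/4\})$ equal to $1$ for $|\xi|\le1/8$, and set
\[
\sigma(\bx)=2^{mL}\sum_{\bn}\frac{\Xi\,\widehat P_0(\nu_0)}{\mathcal N(\nu_0)\prod_{j\ge1}\widehat P_j(\nu_j)}\prod_{j=1}^N\chi(2^{-r}\xi_j-\nu_j).
\]
The sum is over $\bn\in\prod\Gamma_j$ with $\nu_0=\nu_1+\dots+\nu_N\in\supp\widehat P_0$. The coefficients are bounded and $|\bx|\approx2^L$ on the support, so these symbols are bounded in $S^m_{\rho,0}$. If $\phi_1,\dots,\phi_N\in\Sh$ have Fourier transforms supported in $\{|\xi|\le2^r/8\}$, then
\begin{equation}\label{action}
T_\sigma\big(\phi_1P_1(2^r\cdot),\dots,\phi_NP_N(2^r\cdot)\big)=2^{mL}\,\Xi\,\phi_1\cdots\phi_N\,P_0(2^r\cdot).
\end{equation}
Consequently, $T_\sigma(U_1,\dots,U_N)$ equals $U_0$ times
\[
2^{mL-(L-r)n}\,b^{-n}\prod_{j\in I,\ \lambda_j>0}2^{\lambda_j\theta_j-\ell_js_j}b^{nu_j}.
\]
The factors with $j\in Z(H)$ are equal to $1$. What remains is comparable to $2^{L(m+\kappa(H))}$, so it suffices to multiply $\sigma$ by a bounded constant.
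\end{proof}

We next superpose $J$ blocks, indexed by $\alpha=1,\dots,J$, in which every nonzero $\lambda_{j,\alpha}$ is at least $J+K_0$. We place them at points $z_\alpha$. Either all $z_\alpha=0$, or $z_\alpha=(2\pi\alpha R,0,\dots,0)$ with a large integer $R$.

We say that $j$ has \emph{constant scale} if all $\lambda_{j,\alpha}=0$, or if $j\in H$ and $L_\alpha$ does not depend on $\alpha$. We say that $j$ has \emph{varying scale} if all $\lambda_{j,\alpha}>0$ and the $\ell_{j,\alpha}$ differ from each other by at least $K_0$. Every $j$ will be of one of these two kinds. We assign to it an exponent $e_j$ by the table
\[
\begin{array}{c|cc}
&\text{constant scale}&\text{varying scale}\\\hline
z_\alpha=0&0&v_j\\
z_\alpha\text{ separated}&u_j&d_j
\end{array}
\]
Put $g=\sum_\alpha U_{0,\alpha}(\cdot-z_\alpha)$ and $f_j=\sum_\alpha U_{j,\alpha}(\cdot-z_\alpha)$ for $j\ge1$. In the upper left case, where the terms of $f_j$ all coincide, we take $f_j=U_{j,1}$ instead.

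\begin{lem}\label{norms}
For a suitable choice of the parameters $\tau,y$ and all sufficiently large $R$, we have $\|f_j\|_{X_j}\lesssim J^{e_j}$ and $\|g\|_Y\gtrsim J^{1-e_0}$. The constants do not depend on $J$ or on the blocks.
\end{lem}

\begin{proof}
In two cases below we use the \emph{disjoint choice}: $\tau=cJ^{-1/n}$ with a small $c$, and points $y_\alpha$ with $[y_\alpha-y_{\alpha'}]\ge3C_0\tau$ for $\alpha\ne\alpha'$.

\emph{Upper bounds.} The case $\lambda_j=0$ is immediate. If $\lambda_j>0$, Lemma \ref{chirp} gives
\[
2^{\ell_js_j}|U_j(x)|\lesssim W(x):=2^{\lambda_j(\theta_j-n/2)}\tau^{-n/2}b^{nu_j}\la bx\ra^{-M}(1+[2^rx-y]/\tau)^{-M}.
\]
We have $\Delta_kU_j=0$ unless $|k-\ell_j|\le C$. For the remaining $k$ we have $2^{ks_j}|\Delta_kU_j|\lesssim W$, since $W(x-x')\lesssim\la2^{\ell_j}x'\ra^{2M}W(x)$. With the standard choice, $\|W\|_{p_j}\lesssim1$. As $R\to\infty$, the $L^{p_j}$-norm of a sum, or of an $\ell^{q_j}$-sum, of the separated translates tends to the $\ell^{p_j}$-sum of their norms.

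This proves the assertion except when $X_j$ is a Triebel--Lizorkin space, $z_\alpha=0$ and the scale varies. In that case $r=0$ and $b=1$, and we must estimate $\|\|W_\alpha\|_{\ell^{q_j}}\|_{p_j}$.
\begin{itemize}
\item Let $p_j<2$. For fixed $x$, the numbers $2^{\lambda nu_j}(1+2^\lambda[x])^{-M}$ are comparable to a sequence which first increases and then decreases geometrically in $\lambda$. Hence $\|W_\alpha(x)\|_{\ell^{q_j}}\lesssim\sup_\alpha W_\alpha(x)$, and we get $J^{1/p_j}$.
\item Let $p_j,q_j\ge2$. Then $W_\alpha\lesssim\la x\ra^{-M}$, and we get $J^{1/q_j}$.
\item Let $q_j<2\le p_j$. The disjoint choice gives $\|W_\alpha(x)\|_{\ell^{q_j}}\lesssim\tau^{-n/2}\la x\ra^{-M}$, and we get $J^{1/2}$.
\end{itemize}

\emph{Lower bounds.} Let $\lambda_0=0$. Then $\la U_0,\phi\ra\gtrsim1$. Also $|\la h,\phi\ra|=|\la\Delta_0h,\phi\ra|\lesssim\|\Delta_0h\|_p$ for every $h$, by Nikol'skij's inequality. Thus $\|\Delta_0g\|_p\gtrsim J$ if $z_\alpha=0$, and $\|\Delta_0g\|_p\gtrsim J^{1/p}$ if the $z_\alpha$ are separated.

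Let $\lambda_0>0$. Then $\Delta_{\ell_0}U_0=U_0$, and $\Delta_kU_0=0$ for $k\ne\ell_0$. By Lemma \ref{chirp},
\[
2^{\ell_0s}|U_0|\gtrsim2^{\lambda_0(n/2-\theta_0)}\tau^{-n/2}b^{n/p}
\]
on a set $\Omega\subset b^{-1}[-\pi,\pi]^n$ with $|\Omega|\gtrsim(\tau/b)^n$. With the standard choice, $2^{\ell_0s}\|U_0\|_p\gtrsim1$. Again this settles all cases except that of a Triebel--Lizorkin space with $z_\alpha=0$ and varying scale. There the bound is trivial if $p=\infty$, and otherwise we argue as follows.
\begin{itemize}
\item If $2<p<\infty$, then $\|g\|_Y^p\gtrsim\int\sup_\alpha2^{\lambda_{0,\alpha}n}\mathbf 1_{\Omega_\alpha}\gtrsim\sum_\alpha2^{\lambda_{0,\alpha}n}|\Omega_\alpha|\gtrsim J$.
\item If $p,q\le2$, then $|\Omega_\alpha|\gtrsim1$. Hence $\sum_\alpha\mathbf 1_{\Omega_\alpha}\gtrsim J$ on a set of measure $\gtrsim1$, and $\|g\|_Y\gtrsim J^{1/q}$.
\item If $p\le2<q$, the disjoint choice makes the $\Omega_\alpha$ disjoint. Hence $\|g\|_Y\gtrsim\tau^{-n/2}(J\tau^n)^{1/p}\approx J^{1/2}$.\qedhere
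\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Take $J=1$ and $\lambda_j=0$ for $j\notin H$. Lemmas \ref{symbol} and \ref{norms} give $2^{L(m+\kappa(H))}\lesssim1$ for all large $L$. Since $H$ is arbitrary, $m\le m_*$.

For a superposition of blocks, let $\sigma$ be the sum of the distinct symbols $\sigma_\alpha$. In each configuration below, the $\sigma_\alpha$ either all coincide or have disjoint supports. So $\sigma$ stays in a bounded subset of $S^m_{\rho,0}$. If $j\ge1$ has varying scale, then $\sigma_\alpha$ annihilates all terms of $f_j$ except the $\alpha$-th. By \eqref{action}, a term of $T_\sigma(f_1,\dots,f_N)$ in which two different points $z_\alpha$ occur is a fixed trigonometric polynomial times a product of Schwartz functions whose centers move apart. Such a term tends to $0$ in $Y$ as $R\to\infty$. The other terms are given by Lemma \ref{symbol}.

First take $J$ copies of one block at separated points, with $\lambda_j=0$ for $j\notin H$. The standard choice is used here, so $L$ may be kept fixed as $J\to\infty$. We obtain $J^{1/p}\lesssim J^{1/p_1+\dots+1/p_N}$. Hence $1/p\le\sum1/p_j$.

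Now let $m=m_*$ and let $H$ be extremal. Then $T_\sigma(f_1,\dots,f_N)=g+o(1)$ in $Y$. Lemma \ref{norms} gives $J^{1-e_0}\lesssim J^{e_1+\dots+e_N}$, that is,
\begin{equation}\label{test}
e_0+e_1+\dots+e_N\ge1.
\end{equation}
In the following configurations the $L_\alpha$ are large compared with $J$, and $\lambda_{j,\alpha}=0$ for $j\notin H$ unless specified otherwise.

\medskip\noindent\textbf{Condition (a).}
Let $z_\alpha=0$, and let $L_\alpha$ increase by steps of at least $K_0$. Then \eqref{test} reads $v(H)\ge1$.

\medskip\noindent\textbf{Condition (b).}
Let $k\in Z(H)$. Take $z_\alpha=0$, $L_\alpha$ constant and $\lambda_{k,\alpha}=J+\alpha K_0$. The supports of the $\sigma_\alpha$ are disjoint also when $k=0$, because the sums $\nu_1+\dots+\nu_N$ are then different. Now \eqref{test} reads $v_k\ge1$.

\medskip\noindent\textbf{Condition (c).}
Let the $z_\alpha$ be separated. Take $\lambda_{j,\alpha}=J+\alpha K_0$ for those $j\in Z(H)$ with $d_j<u_j$; by (b), $j=0$ is not among them. Then $e_j=w_j$ for all $j\notin H$. If $L_\alpha$ is constant, \eqref{test} reads $u(H)+\sum_{j\notin H}w_j\ge1$. If $L_\alpha$ increases as in (a), it reads $d(H)+\sum_{j\notin H}w_j\ge1$.

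\medskip\noindent\textbf{Condition (d).}
Let $\rho>0$, $0\notin H$ and $s\ge0$. By \eqref{low}, $u(H)\ge1$, so $b=2^r$. Take arbitrary points $z_\alpha\in\R^n$, nonzero numbers $c_\alpha$, and blocks as in (a). Put
\[
f_j=\sum_\alpha|c_\alpha|^{v_j/v(H)}U_{j,\alpha}(\cdot-z_\alpha)\quad(j\in H),\qquad f_j=\phi\quad(j\notin H),
\]
and $\sigma=\sum_\alpha(c_\alpha/|c_\alpha|)\sigma_\alpha$. Then $\prod_j\|f_j\|_{X_j}\lesssim\|c\|_{\ell^{1/v(H)}}$. By \eqref{action} and translation invariance,
\[
T_\sigma(f_1,\dots,f_N)=\phi^{N-|H|}\sum_\alpha c_\alpha b_\alpha^n\phi(b_\alpha(\cdot-z_\alpha))^{|H|}.
\]
Let all $L_\alpha\to\infty$. The Besov quasi-norm is lower semicontinuous under convergence in $\Sh'$, by Fatou's lemma. Hence, with $\delta_z$ the Dirac mass at $z$,
\begin{equation}\label{dirac}
\Big\|\phi^{N-|H|}\sum_\alpha c_\alpha\delta_{z_\alpha}\Big\|_{B^s_{p,q}}\lesssim\|c\|_{\ell^{1/v(H)}}.
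\end{equation}
For points in $[-1,1]^n$, the factor $\phi^{N-|H|}$ can be absorbed in the $c_\alpha$.

Let $\mu_t=2^{-t(n+s)}\sum_z\delta_z$, where $z$ runs over $K_02^{-t}\Z^n\cap[-1,1]^n$ and $t$ is large. We have $\Delta_t\delta_z=2^{tn}k(2^t(\cdot-z))$ with a fixed $k\in\Sh$ and $k(0)>0$. Since $K_0$ is large, $|\Delta_t\mu_t|\gtrsim2^{-ts}$ within distance $c2^{-t}$ of each $z$. Thus $2^{ts}\|\Delta_t\mu_t\|_p\gtrsim1$. The coefficients of $\mu_t$ have $\ell^{1/v(H)}$-norm comparable to $2^{t(nv(H)-n-s)}$. Therefore \eqref{dirac} gives $v(H)\ge1+s/n$.

Suppose that equality holds and that $q<\infty$. Let $\mu=\sum_t\pm\mu_t$, summed over $J$ large values of $t$ with independent random signs. Changing the sign of $\mu_t$ alone shows that $\mathbb E\|\Delta_t\mu\|_p^q\gtrsim\|\Delta_t\mu_t\|_p^q$. So \eqref{dirac} gives $J^{1/q}\lesssim J^{v(H)}$, that is, $q\ge n/(n+s)$.

If moreover $s=0$, then $v(H)=1$. Applying \eqref{dirac} to Riemann sums, we obtain $\|\phi^{N-|H|}h\|_{B^0_{p,q}}\lesssim\|h\|_1$ for all $h\in\Sh$. Take
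\[
h(x)=\phi(x)\sum_{t=K_0+1}^{K_0+J}e^{i2^tx_1}.
\]
The left side is comparable to $J^{1/q}$, while $\|h\|_1\lesssim J^{1/2}$ by orthogonality. Hence $q\ge2$. This proves (d) and completes the proof.
\end{proof}

\end{document}
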